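\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hscale=0.70,vscale=0.775,centering]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OS}{\mathcal{O}}
\newcommand{\aid}{\mathfrak{a}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\ci}{\operatorname{ci}}

\title[Higher Codimensional Alpha Invariants: A Short Proof]
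{A Short Proof of Zhu's Theorems on Higher Codimensional Alpha Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Zhu's lower bound for the higher codimensional alpha
invariants of K-semistable $\Q$-Fano varieties, and of the accompanying
characterization of projective spaces. A single lemma of linear algebra, applied
$k$ times, gives the bound in codimension $k$. Applied once more, it shows that a
complete intersection attaining the bound is irreducible. No finite generation
theorem and no intersection theory on blow-ups are needed.
\end{abstract}
\maketitle

\section{Introduction}
All schemes are defined over $\C$. By a $\Q$-Fano variety we mean a normal
projective klt variety $X$ with $-K_X$ ample, and we speak of a Fano manifold if
$X$ is also smooth. Throughout, $n=\dim X$ and $1\leq k\leq n$.

Among K-semistable Fano manifolds, $\PP^n$ is the only one with the smallest alpha
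invariant \cite{FO,Jiang} and the only one with the largest volume \cite{Fvol}.
Ziwen Zhu \cite{Zhu} connected these two facts through the following invariants.

\begin{definition}
Let $r$ be a positive integer with $rK_X$ Cartier, and let
$L_1,\ldots,L_k\in|-rK_X|$. If the scheme $Z=L_1\cap\cdots\cap L_k$ has dimension
$n-k$, we call it a complete intersection and write $Z=\ci(L_1,\ldots,L_k)$.
Letting $r$ and $Z$ vary, set
$$
\alpha^{(k)}(X):=\inf_{r,Z}\ \lct\Big(X,\frac1r Z\Big).
$$
We say that $Z$ realizes $\alpha^{(k)}(X)$ if it attains this infimum.
\end{definition}

The aim of this note is to give a simpler proof of the two main results of
\cite{Zhu}. The first is a lower bound.

\begin{introtheorem}[Zhu]\label{ineq}
Every K-semistable $\Q$-Fano variety $X$ of dimension $n$ satisfies
$$
\alpha^{(k)}(X)\geq\frac{k}{n+1}.
$$
\end{introtheorem}

The second treats the case of equality.

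\begin{introtheorem}[Zhu]\label{eq}
For a K-semistable Fano manifold $X$ of dimension $n$, the conditions below satisfy
$(1)\Rightarrow(2)\Rightarrow(3)$, and they are equivalent whenever $k$ divides $n$.
\begin{enumerate}
\item $X\cong\PP^n$.
\item $\alpha^{(k)}(X)=k/(n+1)$, and a complete intersection realizes this value.
\item $(-K_X)^k\sim_{rat}lZ'$, where $Z'$ is an integral $(n-k)$-cycle and $l$ is a
rational number with $l\geq(n+1)^k$.
\end{enumerate}
\end{introtheorem}

Here $\sim_{rat}$ is rational equivalence of cycles with rational coefficients.

In \cite{Zhu}, Theorem \ref{ineq} is obtained by computing a volume polynomial on the
blow-up of $Z$ and integrating it. The hard part of Theorem \ref{eq} is to show that,
when equality holds, a divisor $E$ computing $\lct(X,Z)$ has all of $Z$ as its center.
For this, Zhu extracts $E$ using Blum's finite generation results \cite{Blum}, finds
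the dimension of the center by comparing two volume polynomials, and excludes further
components of $Z$ by comparing multiplicities. For smooth $X$, Theorem \ref{ineq} also
follows by combining \cite{Fvol} with an inequality of Heier and Levin
\cite[Section 4]{HL}, which rests on Autissier's concavity theorem for filtrations
\cite{Aut}. He and Ru \cite{HR} apply filtrations of this kind to the stability
threshold. We know of no proof of Theorem \ref{eq} for general $k$ other than Zhu's.

We replace these arguments by a count of sections. Given a prime divisor $E$ over $X$,
we attach to each closed subscheme $Y$ a weight $w(Y)\geq0$. It measures how much
vanishing along $E$ can be achieved by sections that remain linearly independent on
$Y$. Lemma~\ref{cut} bounds from below the weight lost in passing to a hypersurface
section. Using it $k$ times, we get for K-semistable $X$
$$
(n+1)\,r\,A_X(E)\ \geq\ \sum_{i=1}^k\ord_E(L_i)+\frac{w(Z)}{(-rK_X)^n}.
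$$
Theorem \ref{ineq} follows by dropping the last term. In the case of equality the last
term must vanish. But the same lemma shows that $w(Z)>0$ as soon as one point of $Z$
lies outside the center of $E$. This settles the dimension of the center and the
irreducibility of $Z$ together, even for singular $X$.

\begin{remark}
The ingredients of the count have a history. The weight $w(Y)$ is a version of
Mumford's Chow weight \cite{Mum}, and $w(X)$ is, up to normalization, the invariant
$S(E)$ of \cite{FO,BJ}. Lemma \ref{cut} is an elementary one-sided analogue of
Ferretti's B\'ezout theorem for such weights \cite{Fer}; compare also the lower bound
for Chow weights in \cite{EF}. Restricting bases of sections step by step along a flag
is the idea behind the method of Abban and Zhuang \cite{AZ}. What we add is the
observation that the remainder $w(Z)$ controls the case of equality.
\end{remark}

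Apart from textbook facts we quote three results, all of which are also quoted in
\cite{Zhu}. Two of them, the inequality of de Fernex, Ein and Musta\c{t}\u{a} and the
valuative criterion, are stated in Section \ref{prelim}. The third is Fujita's theorem,
which is itself the case $k=n$ of $(3)\Rightarrow(1)$ and is used only for that
implication.

\begin{theorem}[\cite{Fvol}]\label{fu}
A K-semistable Fano manifold $X$ of dimension $n$ with $(-K_X)^n\geq(n+1)^n$ is
isomorphic to $\PP^n$.
\end{theorem}

\section{Preliminaries}\label{prelim}
From now on $X$ is a $\Q$-Fano variety, $L=-rK_X$ is Cartier, and $R_m=H^0(X,mL)$.

\subsection{Degrees and complete intersections}\label{sci}
Let $Y\subset X$ be a closed subscheme of dimension $d\geq 0$, and put
$\deg Y=L^d\cdot[Y]>0$. By Serre vanishing and asymptotic Riemann--Roch, the image of
the restriction map $R_m\to H^0(Y,mL|_Y)$ has dimension
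\begin{equation}\label{hilb}
h_m(Y)=\deg Y\cdot\frac{m^d}{d!}+o(m^d).
\end{equation}

For $Z=\ci(L_1,\ldots,L_k)$ with $L_i\in|L|$, consider the schemes
$$
X=X_0\supset X_1\supset\cdots\supset X_k=Z,\qquad X_i=L_1\cap\cdots\cap L_i.
$$
As $L$ is ample, each step lowers the dimension by at most one. Since $\dim Z=n-k$, this
forces $\dim X_i=n-i$ for all $i$. Klt varieties are Cohen--Macaulay
\cite[Theorems 5.10 and 5.22]{KM}, so local equations of $L_1,\ldots,L_i$ form a regular
sequence at every point of $X_i$. Thus $X_i$ has pure dimension $n-i$ and is an
effective Cartier divisor on $X_{i-1}$. By \cite[Lemma 1.7.2]{Ful} and induction,
\begin{equation}\label{class}
[X_i]\sim_{rat}L^i,\qquad\text{and so}\qquad \deg X_i=L^n.
\end{equation}

\subsection{Log canonical thresholds and multiplicity}
A prime divisor over $X$ is a prime divisor $E$ on a projective resolution
$\sigma:\widetilde X\to X$. Its center is $\sigma(E)$, and $A_X(E)$ is its log
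discrepancy. For a closed subscheme $\emptyset\neq Z\subsetneq X$ with ideal sheaf $I_Z$,
\begin{equation}\label{lct}
\lct\Big(X,\frac1rZ\Big)=r\lct(X,Z)=\min_E\frac{r\,A_X(E)}{\ord_E(I_Z)},
\end{equation}
where $E$ runs over the prime divisors over $X$ with center contained in $Z$. The minimum
is attained on a log resolution, and a divisor attaining it is said to compute
$\lct(X,Z)$.

\begin{theorem}[{\cite[Theorem 0.1]{dFEM}}]\label{dfem}
Suppose that $X$ is smooth. Let $W$ be an irreducible component of $Z$ of codimension
$k$, and let $\aid=I_Z\cdot\OS_{X,W}$. Then the Samuel multiplicity of $\aid$ satisfies
$e(\aid)\geq\big(k/\lct(\aid)\big)^k$.
\end{theorem}

Here $\lct(\aid)$ is the threshold of $(X,Z)$ at the generic point of $W$. In particular
$\lct(\aid)\leq A_X(E)/\ord_E(I_Z)$ for every $E$ with center $W$. If $Z$ is a complete
intersection, then $e(\aid)$ equals the length of $\OS_{X,W}/\aid$
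\cite[Example 4.3.5]{Ful}, which is the coefficient of $[W]$ in $[Z]$.

\subsection{K-stability}
K-semistability enters through the criterion of Fujita and Li. Recall that a real divisor
$D$ on $\widetilde X$ has volume $\vol(D)=\limsup_m n!\,h^0(\lfloor mD\rfloor)/m^n$.

\begin{theorem}[\cite{Fval,Li}]\label{val}
If $X$ is K-semistable, then every prime divisor $E$ over $X$ satisfies
$$
\int_0^\infty\vol\big(\sigma^\ast(-K_X)-xE\big)\,dx\ \leq\ A_X(E)\,(-K_X)^n.
$$
\end{theorem}

\section{Weights of Subschemes}
Fix a prime divisor $E$ over $X$. For a nonzero section $s\in R_m$, write $v(s)\geq0$ for
its order of vanishing along $E$. Then $v(st)=v(s)+v(t)$, and $v(s)>0$ exactly when $s$
vanishes on the center of $E$. There is also a constant $T$ with $v(s)\leq Tm$, as one
sees by comparing the degrees of $v(s)E$ and $m\sigma^\ast L$ with respect to an ample
divisor on $\widetilde X$.

\begin{definition}
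For a closed subscheme $Y\subset X$ of dimension $d\geq0$, let $w_m(Y)$ be the largest
value of $v(s_1)+\cdots+v(s_h)$ over all families $s_1,\ldots,s_h\in R_m$ whose
restrictions to $Y$ are linearly independent. The weight of $Y$ is
$$
w(Y):=\liminf_{m\to\infty}\frac{w_m(Y)}{m^{d+1}/(d+1)!}\in[0,\infty).
$$
We set $w_m(\emptyset)=w(\emptyset)=0$.
\end{definition}

Sections that are independent on a subscheme of $Y$ are independent on $Y$. Hence
\begin{equation}\label{mono}
w(Y)\geq w(W)\qquad\text{if } W\subset Y \text{ and }\dim W=\dim Y.
\end{equation}

The first lemma is a standard reformulation of Theorem \ref{val}; see \cite{FO,BJ}.

\begin{lemma}\label{top}
If $X$ is K-semistable, then $w(X)\leq(n+1)\,r\,A_X(E)\,L^n$.
\end{lemma}
\begin{proof}
For linearly independent $s_1,\ldots,s_h\in R_m$ we have
$$
\sum_i v(s_i)=m\int_0^T\#\{i: v(s_i)\geq mt\}\,dt
\leq m\int_0^T h^0\big(m\sigma^\ast L-\lceil mt\rceil E\big)\,dt.
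$$
The last integrand is at most $\dim R_m=O(m^n)$. So the reverse Fatou lemma gives
$w(X)\leq(n+1)\int_0^\infty\vol(\sigma^\ast L-tE)\,dt$. Substitute $t=rx$ and apply
Theorem \ref{val}.
\end{proof}

The second lemma drives both proofs.

\begin{lemma}\label{cut}
Let $Y\subset X$ be a nonempty closed subscheme. Let $f\in R_q$, with $q\geq1$, restrict
to a nonzerodivisor on $Y$, and let $Y'\subset Y$ be the subscheme defined by $f$. Then
$$
q\,w(Y)\ \geq\ v(f)\deg Y+w(Y').
$$
\end{lemma}
\begin{proof}
Let $m>q$. Choose $s_1,\ldots,s_h\in R_{m-q}$ attaining $w_{m-q}(Y)$ and
$t_1,\ldots,t_p\in R_m$ attaining $w_m(Y')$. Since $v\geq0$, we may enlarge the first
family until $h=h_{m-q}(Y)$. The sections
$$
fs_1,\ldots,fs_h,\ t_1,\ldots,t_p\ \in R_m
$$
are linearly independent on $Y$. Indeed, restricting a linear relation to $Y'$ shows that
it does not involve the $t_j$, and then $f$ can be cancelled. Therefore
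\begin{equation}\label{step}
w_m(Y)-w_{m-q}(Y)\ \geq\ v(f)\,h_{m-q}(Y)+w_m(Y').
\end{equation}

Put $d=\dim Y$. Then $Y'$ has dimension $d-1$, and is empty if $d=0$. Take any real number
$c<v(f)\deg Y+w(Y')$. By \eqref{hilb} and the definition of $w(Y')$, the right side of
\eqref{step} is at least $c\,m^d/d!$ for all large $m$. Adding these inequalities for
$m,m-q,m-2q,\ldots$ gives
$$
w_m(Y)\ \geq\ \frac cq\cdot\frac{m^{d+1}}{(d+1)!}-O(m^d).
$$
Thus $q\,w(Y)\geq c$, which proves the lemma.
\end{proof}

\section{Proof of Theorem \ref{ineq}}
We first record the inequality announced in the introduction.

\begin{proposition}\label{key}
Let $X$ be a K-semistable $\Q$-Fano variety and let $Z=\ci(L_1,\ldots,L_k)$ with
$L_i\in|L|$. For every prime divisor $E$ over $X$, with associated weight $w$,
\begin{equation}\label{main}
(n+1)\,r\,A_X(E)\ \geq\ \sum_{i=1}^k\ord_E(L_i)+\frac{w(Z)}{L^n}
\ \geq\ k\ord_E(I_Z)+\frac{w(Z)}{L^n}.
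\end{equation}
\end{proposition}
\begin{proof}
By Section \ref{sci}, a section in $R_1$ defining $L_i$ is a nonzerodivisor on $X_{i-1}$,
and $\deg X_{i-1}=L^n$. Lemma \ref{cut} gives
$$
w(X_{i-1})\geq\ord_E(L_i)\,L^n+w(X_i)\qquad(1\leq i\leq k).
$$
Adding these and using Lemma \ref{top}, we obtain the first inequality. The second holds
because $\ord_E(I_Z)=\min_i\ord_E(L_i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ineq}]
Since $w(Z)\geq0$, formulas \eqref{lct} and \eqref{main} give
$\lct(X,\frac1rZ)\geq k/(n+1)$ for all $r$ and $Z$.
\end{proof}

\section{Proof of Theorem \ref{eq}}
The main step is the next proposition, in which $X$ may be singular.

\begin{proposition}\label{center}
In the setting of Proposition \ref{key}, assume that $\lct(X,\frac1rZ)=k/(n+1)$, and let
$E$ compute $\lct(X,Z)$. Then the center $C$ of $E$ is the whole support of $Z$. In
particular, $Z$ is irreducible.
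\end{proposition}
\begin{proof}
We have $C\subset Z$ and $(n+1)\,r\,A_X(E)=k\ord_E(I_Z)$. By \eqref{main}, $w(Z)=0$.

Suppose that some irreducible component $W$ of $Z$, taken with its reduced structure, is
not contained in $C$. As $L$ is ample, for large $q$ there is a section $g\in R_q$ that
vanishes on $C$ but not identically on $W$. Then $v(g)>0$, and $g$ is a nonzerodivisor on
the integral scheme $W$. Since $Z$ has pure dimension, \eqref{mono} and Lemma \ref{cut}
give
$$
w(Z)\ \geq\ w(W)\ \geq\ \frac{v(g)\deg W}{q}\ >\ 0,
$$
a contradiction.
\end{proof}

The remaining steps follow \cite{Zhu}, except that Theorem \ref{dfem} is applied directly
to the ideal of $Z$.

\begin{proof}[Proof of Theorem \ref{eq}]
$(1)\Rightarrow(2)$. On $\PP^n$ take $r=1$ and $L_i=\{x_i^{n+1}=0\}$ for $1\leq i\leq k$.
The order of vanishing along $\{x_1=\cdots=x_k=0\}$ has log discrepancy $k$ and takes the
value $n+1$ on $I_Z$. Together with Theorem \ref{ineq}, this gives
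$$
\frac{k}{n+1}\leq\alpha^{(k)}(X)\leq\lct(X,Z)\leq\frac{k}{n+1}.
$$

$(2)\Rightarrow(3)$. Let $Z=\ci(L_1,\ldots,L_k)$, with $L_i\in|-rK_X|$, realize
$\alpha^{(k)}(X)$, and let $E$ compute $\lct(X,Z)$. By Proposition \ref{center}, the center
$C$ of $E$ is the only component of $Z$. For $\aid=I_Z\cdot\OS_{X,C}$ we thus have
$$
[Z]=e(\aid)[C]\qquad\text{and}\qquad
\lct(\aid)\leq\frac{A_X(E)}{\ord_E(I_Z)}=\frac{k}{(n+1)r}.
$$
Theorem \ref{dfem} yields $e(\aid)\geq(n+1)^kr^k$. By \eqref{class},
$(-K_X)^k\sim_{rat}l\,[C]$ with $l=e(\aid)/r^k\geq(n+1)^k$.

$(3)\Rightarrow(1)$ when $k$ divides $n$. We have $(-K_X)^n=l^{n/k}\,(Z')^{n/k}$. The
intersection number $(Z')^{n/k}$ is an integer because $X$ is smooth, and it is positive
because $(-K_X)^n$ is. Hence $(-K_X)^n\geq l^{n/k}\geq(n+1)^n$, and Theorem \ref{fu} gives
$X\cong\PP^n$.
\end{proof}

\end{document}
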